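\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Pa}{\mathsf P}
\newcommand{\Za}{\mathsf Z}
\newcommand{\occ}{\mathbf a}
\newcommand{\xx}{\mathbf x}
\newcommand{\wG}{\widetilde G}
\newcommand{\eps}{\varepsilon}

\title[Independent sets in covers at low density]
{Coefficientwise Extremality and Rigidity\\
for Covers of Arbitrary Graphs\\ at Low Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

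\begin{document}
\begin{abstract}
Watanabe conjectured in 2011 that, among the \(M\)-fold covers of a
bipartite graph, the trivial cover has the most independent sets with
any prescribed number of vertices in each fibre. For general covers
this has been established only on special classes of base graphs.

We prove it for every bipartite graph whenever the occupations in each
closed neighborhood sum to at most \(\eps M\), where \(\eps>0\) is an
absolute constant. We characterize equality and bound the loss on both
sides by sums over induced cycles. For every \(M\), we also show that
the trivial cover has the most independent sets of each size up to
density \(\eps/(\Delta+1)\), where \(\Delta\) is the maximum degree.
Both results extend to nonbipartite graphs: for even \(M\), the
extremal cover consists of copies of the bipartite double cover.

As a consequence, for every graph and every even
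\(q\ge(\Delta+1)/\eps\), the dual DP color function equals the balanced
chromatic polynomial of the all-negative signing. For bipartite graphs
it equals the chromatic polynomial at both parities. It is eventually
polynomial exactly for the graphs with no odd \(K_4\) and no odd
\(K_3^2\). The conjecture without a density restriction remains open.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The question}
All graphs are finite and simple. An \emph{\(M\)-cover} \(\wG\) of a
graph \(G\) places a fibre of \(M\) points above each vertex and a
perfect matching above each edge. Following the matchings once around a
cycle \(C\) permutes a fibre. This permutation is the \emph{holonomy}
of \(C\), and \(m_C\) denotes the number of points it moves. The cover
is \emph{flat} if \(m_C=0\) for all \(C\). Flat covers are the ones
isomorphic to the \emph{trivial cover} \(MG\), made of \(M\) disjoint
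copies of \(G\).

Give every point above \(v\) the variable \(x_v\), and let
\(\Pi_{\wG}(\xx)\) be the resulting independent-set polynomial of
\(\wG\). For a \emph{profile} \(\occ=(a_v)\) of nonnegative integers,
put
\[
 \Za_{\wG}(\occ)=[\xx^\occ]\,\Pi_{\wG},\qquad
 \Pa_G(\occ)=\Za_{MG}(\occ).
\]
Thus \(\Za_{\wG}(\occ)\) counts the independent sets having \(a_v\)
points above each \(v\). Watanabe \cite[Conjecture~1]{W11} conjectured
that
\begin{equation}\label{eq:conj}
 \Za_{\wG}(\occ)\le\Pa_G(\occ)
 \qquad\text{for all bipartite }G,\text{ all }\wG,\text{ and all }\occ.
\end{equation}
This would refine, one coefficient at a time, the cover inequality
behind the Bethe lower bound \cite{Ruozzi,Vontobel}. At the all-ones
profile it says that no full DP cover of a bipartite graph has more
colorings than the chromatic polynomial counts.

The case \(M=2\) follows from an argument of Csikv\'ari
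\cite{Csikvari}. Watanabe \cite{W26} recently proved \eqref{eq:conj}
for graphs of treewidth at most two, for chordal bipartite graphs, and
for graphs glued from these along vertices and edges. These classes
exclude the cube and large square grids.

Here we make no structural assumption on the graph or the cover, and
restrict the density of the independent set instead. The restriction is
local and does not involve the number of vertices. We do not prove
\eqref{eq:conj} at higher densities.

\subsection{Main results}
Throughout the paper
\[
 \eps=10^{-30}.
\]
We have not tried to optimize this value; what matters is that it is
absolute. Write \(N[v]\) for the closed neighborhood of \(v\), and
\(|C|\) for the length of a cycle. A profile is \emph{dilute} if
\[
 \sum_{u\in N[v]}a_u\le\eps M\qquad\text{whenever }a_v>0 .
\]
The \emph{active cover} is the restriction of \(\wG\) to the vertices
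with \(a_v>0\).

\begin{mainthm}[Extremality and rigidity]\label{thm:A}
Let \(\wG\) be an \(M\)-cover of a bipartite graph \(G\), and let
\(\occ\) be dilute. Then \(\Za_{\wG}(\occ)>0\) and
\[
 \sum_C m_C\prod_{v\in C}\frac{a_v}{2M}
 \ \le\ \log\frac{\Pa_G(\occ)}{\Za_{\wG}(\occ)}\ \le\
 \sum_C m_C\prod_{v\in C}\frac{2a_v}{M},
\]
where \(C\) runs over the induced cycles of \(G\). In particular
\eqref{eq:conj} holds at \(\occ\), with equality if and only if the
active cover is flat.
\end{mainthm}

The bounds are on a logarithm. For fixed \(M\), linearly many active
cycles of bounded length with nontrivial holonomy therefore cost an
exponential factor.

A nonzero profile can be dilute only if \(M\) is large. The next
theorem has content for every number of sheets. Let \(i_k(H)\) count
the independent \(k\)-sets of a graph \(H\).

\begin{mainthm}[Independent sets of each size]\label{thm:B}
Let \(G\) be bipartite, with \(n\ge1\) vertices and maximum degree
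\(\Delta\). For every \(M\ge1\), every \(M\)-cover \(\wG\), and every
\(k\le\eps Mn/(\Delta+1)\),
\[
 i_k(\wG)\le i_k(MG).
\]
Equality holds if and only if all cycles of \(G\) of length at most
\(k\) have trivial holonomy.
\end{mainthm}

Without bipartiteness the trivial cover need not be extremal. Its role
is taken by the bipartite double cover \(G\times K_2\).

\begin{mainthm}[Arbitrary base graphs]\label{thm:C}
Let \(\wG\) be an \(M\)-cover of any graph \(G\). For every dilute
\(\occ\),
\[
 \Za_{\wG}(\occ)\le[\xx^\occ]\,\Pi_{G\times K_2}(\xx)^{M/2}.
\]
For \(k\) in the range of Theorem~\ref{thm:B},
\[
 i_k(\wG)\le[x^k]\,\Pi_{G\times K_2}(x,\dots,x)^{M/2}.
\]
For even \(M\), both bounds are attained by \(M/2\) copies of
\(G\times K_2\). For odd \(M\), the powers are formal power series.
\end{mainthm}

\subsection{Consequences for DP-coloring}
A full \(q\)-fold DP cover of \(G\), in the sense of correspondence
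coloring \cite{DvorakPostle}, is a \(q\)-cover. Its colorings are the
independent sets with one point in each fibre. The \emph{dual DP color
function} \(P^*_{DP}(G,q)\) of Mudrock \cite{Mudrock} is the largest
number of colorings of such a cover. Put
\[
 b_G(q)=\sum_{\substack{F\subseteq E(G)\\F\text{ bipartite}}}
 (-1)^{|F|}q^{c(F)},
\]
where \(c(F)\) counts the components of \((V(G),F)\). This is
Zaslavsky's balanced chromatic polynomial of \(G\) with all edges
negative \cite{Zaslavsky}. A \emph{parity cover} is a cover in which
the holonomy of every even cycle is the identity and the holonomy of
every odd cycle has no fixed point.

An \emph{odd \(K_4\)} is a subdivision of \(K_4\) whose four triangles
have become odd cycles. An \emph{odd \(K_3^2\)} consists of three odd
cycles, each with two distinct marked vertices \(s_i,t_i\), and paths
from \(t_i\) to \(s_{i+1}\) for \(i\in\mathbb Z/3\). The paths may have
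length zero, and the six pieces meet only as indicated.

\begin{mainthm}[Dual DP color function]\label{thm:D}
Let \(G\) be any graph of maximum degree \(\Delta\), and let
\(q\ge(\Delta+1)/\eps\). A full \(q\)-fold cover has at most \(b_G(q)\)
colorings, with equality exactly for parity covers. Consequently
\[
 P^*_{DP}(G,q)=b_G(q)\qquad\text{if \(q\) is even.}
\]
If \(q\) is odd, this identity holds if and only if \(G\) contains no
odd \(K_4\) and no odd \(K_3^2\).
\end{mainthm}

\begin{corollary}[Bipartite graphs]
If \(G\) is bipartite and \(q\ge(\Delta+1)/\eps\), then
\(P^*_{DP}(G,q)\) equals the chromatic polynomial \(P(G,q)\), and only
flat covers attain it.
\end{corollary}
\begin{proof}
Whitney's expansion gives \(b_G(q)=P(G,q)\), and the parity covers of a
bipartite graph are the flat ones.
\end{proof}

\begin{corollary}[Eventual polynomiality]\label{cor:poly}
The function \(P^*_{DP}(G,q)\) agrees with a polynomial for all large
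\(q\) if and only if \(G\) contains no odd \(K_4\) and no odd
\(K_3^2\).
\end{corollary}
\begin{proof}
Such a polynomial agrees with \(b_G\) at all large even integers, so it
is \(b_G\). Apply the last sentence of Theorem~\ref{thm:D}.
\end{proof}

Kaul, Mudrock, and Sharma \cite[Conjecture~9]{KMS} conjectured that
\(P^*_{DP}(G,q)/q^n\) is nondecreasing for \(q\ge n-1\), where
\(n=|V(G)|\). Section~\ref{sec:dp} proves the following.

\begin{proposition}[Normalized dual DP inequality]\label{prop:shameful}
For every graph \(G\), the ratio \(P^*_{DP}(G,q)/q^n\) is nondecreasing
for \(q\ge(\Delta+1)/\eps\). In particular the conjecture holds for all
graphs with \(\Delta+1\le\eps(n-1)\).
\end{proposition}

\subsection{Relation to earlier work}
\paragraph{Covers.}
Ruozzi \cite{Ruozzi} proved \(\Pi_{\wG}\le\Pi_{MG}\) at all positive
activities on bipartite bases. This does not compare individual
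coefficients. The structural theorems of \cite{W26} hold at all
densities, so they are not contained in Theorem~\ref{thm:A}. On an
arbitrary bipartite base, \cite{W26} identifies the lowest-degree terms
of \(\Pi_{MG}-\Pi_{\wG}\): they come from the shortest cycles with
nontrivial holonomy. Theorem~\ref{thm:A} controls cycles of all lengths
together. For \(M=2\), the extremality of \(G\times K_2\) is
Csikv\'ari's \cite{Csikvari}.

\paragraph{DP color functions.}
The identity \(P^*_{DP}=P\) was obtained for complete bipartite graphs
in \cite{KMS}, for bipartite generalized theta graphs in \cite{Theta},
and for the classes above in \cite{W26}. Mudrock and Sharbel \cite{MS}
computed \(P^*_{DP}(K_4,q)\), showed that it is not eventually
polynomial, and found the connection with balanced chromatic
polynomials. Theorem~\ref{thm:D} and Corollary~\ref{cor:poly} extend
that connection to every graph. For the minimum over covers, the role
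of cycle parity at large \(q\) appears in \cite{DongYang,KMSU}.

\paragraph{Cluster expansions.}
We use the tree bound of Penrose \cite{Penrose} and the polymer
criterion of Koteck\'y and Preiss \cite{KP}, with Dobrushin's inductive
proof \cite{Dobrushin}. Sokal \cite{Sokal} applied such tools to
chromatic polynomials. Expansions with a fixed number of particles were
developed in \cite{PT}, and Davies, Jenssen, and Perkins \cite{DJP}
used them to compare the numbers \(i_k\) of regular graphs. Cutting a
long cluster into small pieces is also the starting point of
Ornstein--Zernike theory \cite{CI}.

\subsection{Methods and organization}
Inclusion--exclusion expresses both counts as sums over clusters of
particles. The two weights of a cluster differ only if it contains a
cycle with nontrivial holonomy. A bare cycle of length \(\ell\)
contributes with sign \((-1)^\ell\), which is the sign we want on a
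bipartite graph. Adding one particle reverses the sign, however, and
all such additions can have relative weight of order \(\eps\ell\). For
long cycles the corrections thus exceed the leading term, however small
\(\eps\) is.

We sum these corrections exactly. A cluster in which one isometric
cycle uses almost all particles is a \emph{necklace}: a canonical cycle
carrying small beads. Its weight factors over the beads, and the sum
over bead families is a convergent polymer partition function, hence
positive. Every other contribution is charged to an isometric cycle
that misses a fixed fraction of its cluster. The missing particles
supply a factor exponentially small in the length of that cycle.
Isometry also bounds the number of neighbors a particle can have on the
cycle, and this gives the linear dependence on \(\Delta\).

Section~\ref{sec:prelim} sets up the expansion, and
Section~\ref{sec:necklace} describes necklaces. Section~\ref{sec:formula}
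proves the central estimate, Proposition~\ref{prop:cycle}.
Sections~\ref{sec:proofs} and~\ref{sec:dp} deduce the main theorems,
and Section~\ref{sec:questions} lists what is left open.

\section{Holonomy, particles, and polymers}\label{sec:prelim}

\subsection{Splitting cycles}
A \emph{graph with transports} has a fibre of fixed size at each vertex
and a bijection between the two fibres on each edge. Holonomy and
\(m_C\) are defined as for covers. A cycle \(C\) in a graph \(B\) is
\emph{isometric} if distances between its vertices are the same in
\(C\) as in \(B\). Such a cycle is induced. A vertex outside it has at
most five neighbors on it, because any two of them are within distance
two.

\begin{lemma}[Splitting]\label{lem:split}
Let \(B\) be a connected graph with transports on \(k\) vertices.
\begin{enumerate}
\item For every cycle \(D\) there is an isometric cycle \(C\) with
\(|C|\le|D|\) and \(m_D\le2^{|D|}m_C\).
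\item Let \(B'\) be a connected spanning subgraph whose cycles all
satisfy \(m_D\le\mu\). In each fibre, at most \(k^2\mu\) points are
moved by some closed walk in \(B'\).
\end{enumerate}
In particular, a cover is flat if all induced cycles have trivial
holonomy.
\end{lemma}
\begin{proof}
If \(D\) is not isometric, choose two of its vertices that are closer
in \(B\) than in \(D\), with their distance in \(B\) minimal. A
shortest path between them has no internal vertex on \(D\). It splits
\(D\) into two shorter cycles \(D_1,D_2\), and the holonomy of \(D\) is
a product of theirs. Hence \(m_D\le m_{D_1}+m_{D_2}\), and (i) follows
by induction on \(|D|\).

For (ii), the holonomies of closed walks at a vertex form a group. It
is generated by one conjugate of the holonomy of each fundamental cycle
of a spanning tree. There are fewer than \(k^2\) generators, and a
point moved by the group is moved by one of them.
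\end{proof}

\subsection{Particle systems}
A \emph{particle system} on a graph \(X\) is a family of nonzero
functions \(\nu_i\colon V(X)\to[0,\infty)\), indexed by
\(I=\{1,\dots,N\}\). We write \(\nu_i(S)=\sum_{v\in S}\nu_i(v)\). The
system is \emph{dilute} if every row sum and every column sum of the
matrix
\[
 \kappa_{ij}=\max\{\nu_i(N[v]):\nu_j(v)>0\}
\]
is at most \(\eps\). All systems below are dilute. The column sums give
\begin{equation}\label{eq:load}
 \sum_{i\in I}\nu_i(N[v])\le\eps
 \qquad\text{whenever some }\nu_j(v)>0.
\end{equation}
On a cover of \(X\) we always use the pulled-back functions. Closed
neighborhoods project bijectively, so \((\kappa_{ij})\) does not
change.

A \emph{placement} of \(K\subseteq I\) is a map \(f\colon K\to V(X)\)
whose weight \(\nu(f)=\prod_{i\in K}\nu_i(f(i))\) is positive. Its
\emph{conflict graph} \(B_f\) has vertex set \(K\), and joins distinct
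\(i,j\) when \(f(j)\in N[f(i)]\). For a graph \(B\), put
\[
 \phi(B)=\sum_{\substack{F\subseteq E(B)\\(V(B),F)\text{ connected}}}(-1)^{|F|}.
\]
This function is multiplicative when two graphs are glued at one
vertex. The tree bound \cite{Penrose} states that
\(|\phi(B)|\le\tau(B)\), the number of spanning trees. Define
\[
 w_X(K)=\sum_{f\colon K\to V(X)}\nu(f)\phi(B_f)
 \qquad(\varnothing\ne K\subseteq I).
\]
Let \(Q_X\) be the total weight of the placements of \(I\) with no
conflict. Inclusion--exclusion over conflicts, grouped by connected
components, gives
\begin{equation}\label{eq:mayer}
 Q_X=\sum_{\mathcal P\text{ partition of }I}\ \prod_{K\in\mathcal P}w_X(K).
\end{equation}
For \(m\) disjoint copies of \(X\), the cluster weight is \(m\,w_X\).

Suppose that a set \(R\) of particles has already been placed, and let
\(g\) be a placement of a set \(S\) disjoint from \(R\). Denote by
\(\rho_R(g)\) the number of spanning forests of the conflict graph on
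\(R\cup S\) in which each tree contains exactly one member of \(R\).

\begin{lemma}[Forest bound]\label{lem:forest}
If \(|R|=r\ge1\), then
\(\sum_{|S|=s}\sum_g\nu(g)\rho_R(g)\le\eps^se^{r+s}\).
\end{lemma}
\begin{proof}
Order the members of \(S\) and divide by \(s!\). There are
\(r(r+s)^{s-1}\) forests with \(r\) given roots and \(s\) further
labelled vertices. For each forest, sum over the particle and position
at each nonroot vertex, starting from the leaves. By \eqref{eq:load},
each sum costs at most \(\eps\). Finally \((r+s)^s/s!\le e^{r+s}\).
\end{proof}

\subsection{Polymer gases}
Consider a finite set of \emph{polymers} with real weights
\(u(\gamma)\) and a symmetric incompatibility relation \(\nsim\), with
\(\gamma\nsim\gamma\). For a set \(\Lambda\) of polymers, let
\(Z(\Lambda)\) be the sum of \(\prod u(\gamma)\) over all pairwise
compatible subfamilies of \(\Lambda\). We need the following standard
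lemma \cite{KP,Dobrushin}.

\begin{lemma}[Polymer criterion]\label{lem:KP}
Assign each polymer a size \(|\gamma|>0\), and put
\(y(\gamma)=|u(\gamma)|e^{|\gamma|}\). If
\(\sum_{\gamma'\nsim\gamma}y(\gamma')\le|\gamma|\) for every
\(\gamma\), then all \(Z(\Lambda)\) are positive and
\[
 |\log Z(\Lambda)-\log Z(\Lambda')|
 \le\sum_{\gamma\in\Lambda\setminus\Lambda'}y(\gamma)
 \qquad(\Lambda'\subseteq\Lambda).
\]
\end{lemma}
\begin{proof}
Induct on \(|\Lambda|\). It suffices to remove one polymer \(\gamma\).
Let \(\Lambda_\gamma\) consist of the members of \(\Lambda\) compatible
with it, and write \(y=y(\gamma)\). By induction,
\[
 \Bigl|\frac{Z(\Lambda)}{Z(\Lambda-\gamma)}-1\Bigr|
 =|u(\gamma)|\frac{Z(\Lambda_\gamma)}{Z(\Lambda-\gamma)}
 \le|u(\gamma)|e^{|\gamma|-y}=ye^{-y}\le1-e^{-y}.
\]
Thus \(Z(\Lambda)/Z(\Lambda-\gamma)\) lies in \([e^{-y},e^y]\).
\end{proof}

A \emph{background} is a real function \(z\) on the subsets of \(I\)
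with at least two elements, such that
\[
 \sum_{K\ni i}|z(K)|e^{|K|}\le\tfrac18\qquad(i\in I).
\]
Let \(\Xi_z(U)\) be the sum of \(\prod z(K)\) over all families of
pairwise disjoint such subsets of \(U\). Lemma~\ref{lem:KP} shows that
\(\Xi_z(U)>0\) and
\begin{equation}\label{eq:ratio}
 e^{-|K|/8}\le\frac{\Xi_z(I\setminus K)}{\Xi_z(I)}\le e^{|K|/8}.
\end{equation}
If \(z_0,z_1\) are backgrounds, so is \(z_t=(1-t)z_0+tz_1\) for
\(0\le t\le1\), and
\begin{equation}\label{eq:interp}
 \frac{d}{dt}\log\Xi_{z_t}(I)
 =\sum_{|K|\ge2}\bigl(z_1(K)-z_0(K)\bigr)
 \frac{\Xi_{z_t}(I\setminus K)}{\Xi_{z_t}(I)}.
\end{equation}

Call \(\lambda w_X\) \emph{normalized} if \(\lambda\nu_i(V(X))=1\) for
all \(i\). A normalized weight equals one on singletons. It is a
background, since the tree bound and Lemma~\ref{lem:forest} give
\[
 \sum_{K\ni i,\ |K|=s+1}|\lambda w_X(K)|\le\eps^se^{s+1}.
\]
If \(w_X\) itself is normalized, \eqref{eq:mayer} reads
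\(Q_X=\Xi_{w_X}(I)\).

\section{Necklaces}\label{sec:necklace}

In this section \(B\) is a connected graph whose \(k\) vertices are
positive integers. An isometric cycle \(C\) of length \(\ell\) is
\emph{long} if the number \(s=k-\ell\) of other vertices is at most
\(\ell/10\).

Fix a long cycle \(C\), and let \(Y\) be a component of \(B-C\). By
isometry, the neighbors of \(Y\) on \(C\) are pairwise within distance
\(d=|Y|+1\) along \(C\). Here \(d\le2s\le\ell/5\). Number \(C\) so that
one of these neighbors is \(0\). All of them then lie in an interval
\([-a,b]\), with \(0\le a,b\le d\), whose ends are neighbors of \(Y\).
Since \(\ell-a-b>d\), we have \(a+b\le d\). So the neighbors lie in a
unique shortest arc of \(C\), with at most \(2|Y|\) edges. This arc may
be a single vertex.

Link two components if their arcs share an edge. A \emph{bead} is the
union of the components in one class of the resulting equivalence
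relation. The \emph{arc} \(A_\beta\) of a bead \(\beta\) is the union
of the arcs of its components, and its \emph{block} is
\(B_\beta=B[\beta\cup V(A_\beta)]\). The arcs of distinct beads are
edge-disjoint, and
\begin{equation}\label{eq:arc}
 |E(A_\beta)|\le2|\beta|.
\end{equation}
At least \(4\ell/5\) edges of \(C\) therefore lie in no arc; we call
them \emph{free}. Put
\[
 \psi(\beta)=(-1)^{|E(A_\beta)|}\phi(B_\beta).
\]

\begin{lemma}[Factorization]\label{lem:factor}
Let \(e\) be a free edge of a long cycle \(C\). A cycle of \(B\) has
more than \(k/2\) vertices if and only if it contains \(e\). Moreover,
\[
 -\phi(B-e)=(-1)^\ell\prod_\beta\psi(\beta).
\]
\end{lemma}
\begin{proof}
The graph \(B-e\) is assembled from the blocks and the other free
edges by gluing at single vertices. The free edges and the blocks with
nontrivial arcs form a chain between the ends of \(e\), and the other
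blocks hang from this chain. Multiplicativity of \(\phi\) gives the
formula, since \(\phi=-1\) on a single edge.

A cycle avoiding \(e\) lies in one block, which has at most
\(3s+1\le4s<k/2\) vertices. A cycle through \(e\) contains every free
edge, so its length is at least \(4\ell/5>k/2\).
\end{proof}

A graph may have many long cycles, and we must select one by a rule
that can be checked bead by bead. Give vertex \(i\) the mass
\(1+2^{-i}\). Distinct vertex sets have distinct masses, and a smaller
set is always lighter. Between two vertices of a connected graph there
is thus a unique lightest path, and it is a shortest path. A long cycle
is a \emph{backbone} if, for every bead \(\beta\), the arc \(A_\beta\)
is the lightest path between its ends in \(B_\beta\). A graph with a
backbone is a \emph{necklace}.

\begin{lemma}[Uniqueness and assembly]\label{lem:backbone}
\leavevmode
\begin{enumerate}
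\item If \(B\) has a long cycle, it has exactly one backbone.
\item Suppose \(V(B)\) is the disjoint union of a cycle \(C\) and sets
\(\beta_1,\dots,\beta_r\) of total size at most \(|C|/10\). Then \(C\)
is a backbone of \(B\) with these beads if and only if the following
hold. Each graph \(B[V(C)\cup\beta_j]\) has backbone \(C\) and the
single bead \(\beta_j\); their arcs are edge-disjoint; and no edge
joins two different \(\beta_j\).
\end{enumerate}
\end{lemma}
\begin{proof}
Write \(C=(c_0,\dots,c_{\ell-1})\). Suppose that blocks are attached
along edge-disjoint arcs, and that each arc is a shortest path in its
block. Define \(h\colon V(B)\to\mathbb Z/\ell\) by \(h(c_p)=p\) and, on
a block whose arc runs from \(c_p\) to \(c_{p+a}\), by
\[
 h(x)=p+\min\{\operatorname{dist}_{B_\beta}(c_p,x),a\}.
\]
These definitions agree, and \(h\) changes by at most one along each
edge. Any cycle that \(h\) maps isomorphically onto the cycle
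\(\mathbb Z/\ell\) is therefore isometric.

For (i), start with any long cycle \(C\). Its arcs are shortest paths
by isometry. The cycles through a free edge arise by choosing, for each
block independently, a path between the ends of its arc. Choosing the
lightest path in every block gives a cycle \(C^*\). By
Lemma~\ref{lem:factor}, \(C^*\) is the unique lightest cycle of \(B\)
with more than \(k/2\) vertices, so it does not depend on \(C\). It has
the same length as \(C\), and \(h\) shows that it is isometric. Hence
it is long. Finally, a long cycle \(C\) is a backbone exactly when
\(C=C^*\).

In (ii), necessity follows from the definitions, because deleting
vertices outside \(C\) preserves isometry. For sufficiency, \(h\) shows
that \(C\) is isometric in \(B\). The components of \(B-C\), their
arcs, and the blocks are then those of the separate graphs
\(B[V(C)\cup\beta_j]\).
\end{proof}

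\section{The cycle formula}\label{sec:formula}

Let \(X\) be any graph carrying a dilute particle system. A
\emph{placed cycle} is an injective placement whose image is an induced
cycle of \(X\). For an induced cycle \(C\), possibly a triangle, the
total weight of the placed cycles on it is
\[
 W(C)=\sum_{\iota\colon V(C)\hookrightarrow I}\ \prod_{v\in C}\nu_{\iota(v)}(v).
\]

\begin{proposition}[Cycle formula]\label{prop:cycle}
Let \(Y\) be an \(m\)-cover of \(X\), and let \(z\) be any background.
There are numbers \(\theta_C\in[2^{-|C|},2^{|C|}]\), indexed by the
induced cycles of \(X\), such that
\[
 \sum_{|K|\ge2}\bigl(m\,w_X(K)-w_Y(K)\bigr)
 \frac{\Xi_z(I\setminus K)}{\Xi_z(I)}
 =\sum_C(-1)^{|C|}\,m_C\,W(C)\,\theta_C .
\]
\end{proposition}

The background need not be related to \(X\) or \(Y\). This freedom is
used in the proof of Theorem~\ref{thm:C}.

\subsection{The deficit of one placement}
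Let \(f\) be a placement of \(K\) on \(X\). The graph \(B=B_f\)
inherits transports. Particle \(i\) receives the fibre above \(f(i)\).
An edge \(ij\) carries the identity if \(f(i)=f(j)\), and the matching
of the cover otherwise. For a lift \(\tilde f\) of \(f\) to \(Y\), the
graph \(B_{\tilde f}\) consists of the edges \(ij\) whose transport
takes \(\tilde f(i)\) to \(\tilde f(j)\). Put
\[
 d(f)=m\,\phi(B)-\sum_{\tilde f}\phi(B_{\tilde f}),
\]
so that \(m\,w_X(K)-w_Y(K)=\sum_f\nu(f)d(f)\). If \(B\) is
disconnected, then \(d(f)=0\).

Two particles at the same position have the same closed neighborhood in
\(B\). An induced cycle containing both is therefore a triangle, and
its holonomy is trivial. Hence every induced cycle of \(B\) with
nontrivial holonomy is a placed cycle.

For connected \(B\), define
\[
 d_0(f)=
 \begin{cases}
 (-1)^{|C|}m_C\prod_\beta\psi(\beta)&\text{if \(B\) has backbone }C,\\
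 0&\text{if \(B\) is not a necklace}.
 \end{cases}
\]

\begin{lemma}[Local error]\label{lem:local}
Let \(B=B_f\) be connected with \(k\) vertices. Let \(m^*\) be the sum
of \(m_D\) over the isometric cycles \(D\) of \(B\) that are not long.
Then
\[
 |d(f)-d_0(f)|\le8^k\,\tau(B)\,m^*.
\]
\end{lemma}
\begin{proof}
Fix a root \(r\in K\). For a point \(y\) in its fibre, put
\(\phi_y=\sum_{\tilde f(r)=y}\phi(B_{\tilde f})\). Then
\(d(f)=\sum_y(\phi(B)-\phi_y)\). Each spanning tree of \(B\) lies in
\(B_{\tilde f}\) for exactly one lift with \(\tilde f(r)=y\), so
\(|\phi_y|\le\tau(B)\). Expanding \(\phi\) also gives
\begin{equation}\label{eq:moved}
 \phi(B)-\phi_y=\sum_F(-1)^{|F|},
\end{equation}
where \(F\) runs over the connected spanning subgraphs in which some
closed walk at \(r\) moves \(y\). In particular \(d(f)=0\) when
\(k\le2\). Assume \(k\ge3\).

If \(B\) is not a necklace, it has no long cycle, by
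Lemma~\ref{lem:backbone}. By Lemma~\ref{lem:split}, at most
\(k^22^km^*\) points \(y\) are moved by closed walks of \(B\). Each
contributes at most \(2\tau(B)\) in absolute value, and the others
contribute zero.

Now let \(C\) be the backbone, and take \(r\) to be an end of a free
edge \(e=rr'\). Call \(y\) \emph{good} if \(y\) is fixed by all closed
walks of \(B-e\) at \(r\), and its transport across \(e\) is fixed by
all closed walks of \(B-e\) at \(r'\). Cycles of \(B-e\) have at most
\(k/2\) vertices, and isometric cycles that short are not long. Thus
Lemma~\ref{lem:split} shows that all but \(2k^22^km^*\) points are
good.

Let \(y\) be good. If \(e\notin F\), or if \(e\) is a bridge of \(F\),
then \(F\) does not occur in \eqref{eq:moved}. If \(e\in F\) and
\(F-e\) is connected, then \(F\) occurs exactly when the holonomy of
\(C\) moves \(y\). So \(\phi(B)-\phi_y\) equals \(-\phi(B-e)\) when
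\(C\) moves \(y\), and equals zero otherwise. At any other point, this
formula is wrong by at most \(3\tau(B)\). Summing over \(y\) and using
Lemma~\ref{lem:factor} gives
\[
 |d(f)-d_0(f)|\le6k^22^k\tau(B)m^*.
\]
Since \(6k^22^k\le8^k\) for \(k\ge3\), both cases are proved.
\end{proof}

\subsection{The total weight of beads}
Fix a placed cycle \(C\) of length \(\ell\). We use the same letter for
its set of particles and for its conflict graph.

We first bound numbers of spanning trees. Suppose \(C\) is isometric in
a conflict graph \(B\). Let \(A\) be either \(C\) or an arc of \(C\)
that is an induced path, and let \(g\) place a set \(S\) of other
particles of \(B\). Then
\begin{equation}\label{eq:trees}
 \tau\bigl(B[V(A)\cup S]\bigr)\le2^{|E(A)|+5|S|}\rho_{V(A)}(g).
\end{equation}
Indeed, a spanning tree is determined by its edges in \(A\), its edges
among the at most \(5|S|\) joining \(S\) to \(A\), and its restriction
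to \(S\). The restriction extends to a forest rooted at \(V(A)\) by
keeping one attaching edge for each component.

A \emph{bead for \(C\)} is a nonempty set
\(\beta\subseteq I\setminus C\) with a placement \(g\), such that the
conflict graph on \(C\cup\beta\) has backbone \(C\) and the single bead
\(\beta\). Give it the weight \(u(\beta)=\nu(g)\psi(\beta)\).

\begin{lemma}[Bead bounds]\label{lem:beads}
For \(b\ge1\), the sum of \(|u(\beta)|\) over the beads for \(C\) with
\(b\) particles is at most \((10^6\eps)^b\) under any one of the
following restrictions:
\begin{enumerate}
\item the arc contains a given vertex \(c\) of \(C\);
\item some particle of the bead lies in \(N[v]\), for a given \(v\) as
in \eqref{eq:load};
\item the bead contains a given particle \(i\).
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:arc} and \eqref{eq:trees}, \(|\psi(\beta)|\) is at most
\(2^{7b}\) times the number of spanning forests of the block rooted at
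\(V(A_\beta)\). If the arc contains \(c\), it lies in the set \(R_c\)
of the at most \(4b+1\) cycle vertices within distance \(2b\) of \(c\).
In case (i), Lemma~\ref{lem:forest} therefore gives the bound
\(2^{7b}e^{5b+1}\eps^b\).

In the other two cases, follow the forest from the particle named in
the restriction to its root. This gives a path \(j_1,\dots,j_t,c\),
with \(c\in C\) and \(1\le t\le b\).

In case (ii), choose the placed particles \(j_1,\dots,j_t\) in this
order. Each choice costs at most \(\eps\), by \eqref{eq:load}. There
are then at most five choices for \(c\). These paths have total weight
at most \(5\eps^t\).

In case (iii) we have \(j_1=i\). Summing over the positions of
\(j_1,\dots,j_t\), in this order, gives at most
\(\kappa_{j_1j_2}\cdots\kappa_{j_{t-1}j_t}\kappa_{j_tc}\). The row sums
bound the total over \(c,j_t,\dots,j_2\) by \(\eps^t\).

Given the path, what remains is a forest on \(b-t\) further particles,
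rooted at \(R_c\cup\{j_1,\dots,j_t\}\). By Lemma~\ref{lem:forest}, its
total weight is at most \(e^{5b+1}\eps^{b-t}\). In every case the sum
is at most
\[
 5b\,2^{7b}e^{5b+1}\eps^b\le(5\cdot2^7e^6\eps)^b\le(10^6\eps)^b.\qedhere
\]
\end{proof}

Two beads for \(C\) are \emph{compatible} if they share no particle, no
particle of one conflicts with a particle of the other, and their arcs
share no edge. For a pairwise compatible family \(\mathcal F\), let
\(U(\mathcal F)\) be its set of particles, and put
\[
 T(\mathcal F)=
 \frac{\Xi_z\bigl(I\setminus(C\cup U(\mathcal F))\bigr)}{\Xi_z(I)}
 \prod_{\beta\in\mathcal F}u(\beta).
\]

\begin{lemma}[Summation over necklaces]\label{lem:sum}
We have
\[
 e^{-\ell/4}\le\sum_{\mathcal F}T(\mathcal F)\le e^{\ell/4},
 \qquad
 \sum_{|U(\mathcal F)|>\ell/10}|T(\mathcal F)|\le10^{-\ell}.
\]
\end{lemma}
\begin{proof}
Form a polymer gas from the beads for \(C\) and the subsets
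\(K\subseteq I\setminus C\) with \(|K|\ge2\), the latter with weights
\(z(K)\). A subset is incompatible with any polymer with which it
shares a particle. The size of a polymer is its number of particles.
The partition function of this gas is
\(\Xi_z(I)\sum_{\mathcal F}T(\mathcal F)\).

Put \(\xi=\sum_{b\ge1}(10^6e\eps)^b<10^{-20}\). A bead of size \(b\)
has \(b\) particles, at most \(b\) positions, and at most \(2b\) edges
in its arc. By Lemma~\ref{lem:beads}, the sum in the hypothesis of
Lemma~\ref{lem:KP} is at most \(b(4\xi+\frac18)\) for such a bead. For
a subset \(K\) it is at most \(|K|(\xi+\frac18)\). So
Lemma~\ref{lem:KP} applies.

Removing all beads changes the logarithm of the partition function by
at most \(\ell\xi\), by Lemma~\ref{lem:beads}(i). What is left is
\(\Xi_z(I\setminus C)\). Together with \eqref{eq:ratio}, this proves
the first assertion.

For the second, use \eqref{eq:ratio} and the inequality
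\(1\le\eps^{\ell/20}\eps^{-|U(\mathcal F)|/2}\). Dropping
compatibility, the sum is at most
\begin{align*}
 e^{\ell/8}\eps^{\ell/20}
 \prod_\beta\Bigl(1+|u(\beta)|(e\eps^{-1/2})^{|\beta|}\Bigr)
 &\le e^{\ell/8}\eps^{\ell/20}
 \exp\Bigl(\ell\sum_{b\ge1}(10^6e\eps^{1/2})^b\Bigr)\\
 &\le e^{\ell/4}10^{-3\ell/2}\le10^{-\ell}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the cycle formula}
\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
The left side is the sum of
\(\nu(f)\,d(f)\,\Xi_z(I\setminus K)/\Xi_z(I)\) over all placements with
connected conflict graph. Split \(d\) as \(d_0+(d-d_0)\).

Only backbones with nontrivial holonomy contribute to \(d_0\), and
these are placed cycles. By Lemma~\ref{lem:backbone}, the placements
with a given backbone \(C\) of length \(\ell\) correspond bijectively
to the compatible families with \(|U(\mathcal F)|\le\ell/10\). Writing
\(\nu(C)\) for the weight of the placed cycle, their contribution is
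\[
 (-1)^\ell m_C\,\nu(C)\sum_{|U(\mathcal F)|\le\ell/10}T(\mathcal F).
\]

By Lemma~\ref{lem:local}, we can write
\(d(f)-d_0(f)=\sum_Dm_D\,\eta(f,D)\), where \(D\) runs over the
isometric cycles of \(B_f\) that are not long, and
\(|\eta(f,D)|\le8^{|K|}\tau(B_f)\). Collect the terms in which \(D\) is
a given placed cycle \(C\) of length \(\ell\). Such a placement has
\(s>\ell/10\) further particles. By \eqref{eq:ratio},
\eqref{eq:trees}, and Lemma~\ref{lem:forest}, these terms have total
absolute value at most \(m_C\,\nu(C)\) times
\[
 \sum_{s>\ell/10}8^{\ell+s}e^{(\ell+s)/8}\,2^{\ell+5s}\,e^{\ell+s}\eps^s
 \le50^\ell\sum_{s>\ell/10}(10^3\eps)^s\le2\cdot10^{-\ell}.
\]

Combining this with Lemma~\ref{lem:sum}, each placed cycle contributes
\((-1)^\ell m_C\,\nu(C)\,\theta\), where
\[
 2^{-\ell}\le e^{-\ell/4}-3\cdot10^{-\ell}\le\theta
 \le e^{\ell/4}+3\cdot10^{-\ell}\le2^\ell .
\]
The outer inequalities hold because \(\ell\ge3\). For each induced
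cycle of \(X\), take \(\theta_C\) to be the weighted average of
\(\theta\) over the placed cycles on it. If \(m_CW(C)=0\), take
\(\theta_C=1\).
\end{proof}

\section{Extremal covers}\label{sec:proofs}

We use two particle systems on \(G\).

For a dilute profile \(\occ\), take \(a_v\) particles with
\(\nu_i=M^{-1}\mathbf 1_{\{v\}}\) for each \(v\). The row and column
sums of \((\kappa_{ij})\) are the numbers \(M^{-1}\sum_{u\in N[v]}a_u\)
with \(a_v>0\), so the system is dilute. A placement without conflicts
is injective and has independent image. Hence
\begin{equation}\label{eq:profile}
 Q_{\wG}=\Za_{\wG}(\occ)\prod_v\frac{a_v!}{M^{a_v}},\qquad
 W(C)=\prod_{v\in C}\frac{a_v}M .
\end{equation}

For a size \(k\le\eps Mn/(\Delta+1)\), take \(k\) particles with
\(\nu_i\equiv1/(Mn)\). Now \(\kappa_{ij}=(\Delta+1)/(Mn)\), so this
system is dilute too, and
\begin{equation}\label{eq:size}
 Q_{\wG}=\frac{k!\,i_k(\wG)}{(Mn)^k},\qquad
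 W(C)=\frac{k(k-1)\cdots(k-|C|+1)}{(Mn)^{|C|}} .
\end{equation}
In both systems the weights \(w_{\wG}\), \(Mw_G\), and
\(\frac M2w_{G\times K_2}\) are normalized, and hence are backgrounds.
In particular \(Q_{\wG}>0\).

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Use \eqref{eq:interp} with \(z_0=w_{\wG}\) and \(z_1=Mw_G\). Apply
Proposition~\ref{prop:cycle} with background \(z_t\) to the right side.
All cycles of \(G\) are even, so integration over \(0\le t\le1\) gives
\[
 \sum_C2^{-|C|}m_CW(C)\le\log\frac{Q_{MG}}{Q_{\wG}}
 \le\sum_C2^{|C|}m_CW(C).
\]
Substituting \eqref{eq:profile} or \eqref{eq:size} gives the stated
inequalities. Equality holds exactly when \(m_C=0\) for every induced
cycle with \(W(C)>0\). These are the induced cycles on active vertices
in the first case, and those of length at most \(k\) in the second.
Lemma~\ref{lem:split} converts this into the stated conditions.
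\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put \(G'=G\times K_2\) and \(H=\wG\times K_2\). The graph \(H\) is both
an \(M\)-cover of \(G'\) and a \(2\)-cover of \(\wG\), and the two
projections pull back the same particle system. Take \(z_0=w_{\wG}\)
and \(z_1=\frac M2w_{G'}\). Then
\[
 z_1-z_0=\tfrac12\bigl(Mw_{G'}-w_H\bigr)-\tfrac12\bigl(2w_{\wG}-w_H\bigr).
\]
Apply Proposition~\ref{prop:cycle} to each bracket, with background
\(z_t\). In the first, the base \(G'\) is bipartite, so every term is
nonnegative. In the second, an even cycle of \(\wG\) moves no point and
an odd cycle moves both, so every term is nonpositive. Integrating
\eqref{eq:interp} yields
\begin{equation}\label{eq:general}
 \log\frac{\Xi_{z_1}(I)}{Q_{\wG}}
 \ge\frac12\sum_{C\subseteq G'}2^{-|C|}m_CW(C)
 +\sum_{\substack{C\subseteq\wG\\|C|\text{ odd}}}2^{-|C|}W(C)\ge0,
\end{equation}
where both sums are over induced cycles.

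It remains to identify \(\Xi_{z_1}(I)\). Keep the particle system
fixed. For a positive integer \(\lambda\), formula \eqref{eq:mayer} for
\(\lambda\) copies of \(G'\) gives, in the profile case,
\[
 \sum_{\mathcal P}\prod_{K\in\mathcal P}\lambda w_{G'}(K)
 =\Bigl(\prod_v\frac{a_v!}{M^{a_v}}\Bigr)[\xx^\occ]\,\Pi_{G'}^\lambda .
\]
Both sides are polynomials in \(\lambda\), so the identity also holds
at \(\lambda=M/2\). There the left side is \(\Xi_{z_1}(I)\). This
proves the first bound. The second follows in the same way from
\eqref{eq:size}.
\end{proof}

\section{The dual DP color function}\label{sec:dp}

In this section \(M=q\ge(\Delta+1)/\eps\), so the all-ones profile is
dilute. There is one particle for each vertex of \(G\). By
inclusion--exclusion, the number of colorings of a cover is
\begin{equation}\label{eq:whitney}
 \sum_{F\subseteq E(G)}(-1)^{|F|}\prod_{J}\operatorname{fix}(J).
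\end{equation}
Here \(J\) runs over the components of \((V(G),F)\), and
\(\operatorname{fix}(J)\) counts the points of one fibre fixed by all
closed walks in \(J\).

For odd \(q\) we use the following theorem of Gerards \cite{Gerards}.
\emph{A graph contains no odd \(K_4\) and no odd \(K_3^2\) if and only
if it has an orientation in which, along every cycle, the numbers of
forward and backward edges differ by at most one.}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For \(\lambda\) copies of \(G\times K_2\), the number
\(\operatorname{fix}(J)\) is \(2\lambda\) if \(J\) is bipartite and
zero otherwise. By \eqref{eq:whitney} and polynomiality in \(\lambda\),
the bound in Theorem~\ref{thm:C} is \(b_G(q)\). In a parity cover,
\(\operatorname{fix}(J)\) is likewise \(q\) or zero according as \(J\)
is bipartite or not. So parity covers attain the bound.

Conversely, suppose equality holds. Then both sums in
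\eqref{eq:general} vanish. An induced cycle of \(G'\) or of \(\wG\) has
\(W(C)>0\) exactly when its vertices project injectively to \(G\).

An even cycle of \(G\) lifts to a cycle \(D\) of \(G'\) that projects
injectively. All induced cycles on vertices of \(D\) have trivial
holonomy, by the vanishing of the first sum. By Lemma~\ref{lem:split},
so does \(D\). If the holonomy of an odd cycle of \(G\) had a fixed
point, the cycle would lift to an odd cycle of \(\wG\) that projects
injectively. Its vertex set would contain an induced odd cycle, making
the second sum positive. Hence \(\wG\) is a parity cover.

We must now decide when a parity cover exists. For even \(q\), use
\(q/2\) copies of \(G\times K_2\). Let \(q\) be odd. If \(G\) has
neither obstruction, orient it by Gerards's theorem and put the same
\(q\)-cycle \(\sigma\) on every oriented edge. Even cycles then have
trivial holonomy, and odd cycles have holonomy \(\sigma^{\pm1}\). This
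is a parity cover.

Suppose finally that \(G\) has an obstruction and a parity cover. In
each case we find permutations \(g_1,g_2,g_3\) without fixed points,
any two of which are inverse to each other.

In an odd \(K_4\) with branch vertices \(0,1,2,3\), label the fibres so
that the three paths from \(0\) carry the identity. Let \(g_1,g_2,g_3\)
be the transports from \(1\) to \(2\), from \(2\) to \(3\), and from
\(3\) to \(1\). They are the holonomies of subdivided triangles, which
are odd. The three subdivided quadrilaterals are even, and this gives
the inverse relations.

In an odd \(K_3^2\), each of the three odd cycles offers two routes of
opposite parity from \(s_i\) to \(t_i\). Choose routes that form an
even cycle together with the connecting paths, and label the fibres so
that this cycle carries the identity. Let \(g_i\) be the transport
along the other route from \(s_i\) to \(t_i\). It is the holonomy of an
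odd cycle. Changing any two routes gives another even cycle, and this
gives the inverse relations.

In both cases \(g_1=g_2^{-1}=g_3=g_1^{-1}\). So \(g_1\) is an
involution without fixed points, which is impossible for odd \(q\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shameful}]
Take a maximizing \(q\)-cover \(\wG\), and add a trivial sheet to
obtain the \((q+1)\)-cover \(\wG\sqcup G\). Let \(z_0,z_1\) be their
normalized cluster weights at the all-ones profile. By
\eqref{eq:profile}, it suffices to prove
\(\Xi_{z_1}(I)\ge\Xi_{z_0}(I)\). For \(|K|=r\),
\[
 z_0(K)=q^{-r}c,\qquad z_1(K)=(q+1)^{-r}(c+c'),
\]
where \(|c|\le q\,\tau(G[K])\) and \(|c'|\le\tau(G[K])\). Hence
\[
 |z_1(K)-z_0(K)|\le(r+1)q^{-r}\tau(G[K]).
\]
On an edge we have \(c=-q\) and \(c'=-1\), so the difference is exactly
\(1/(q(q+1))\).

Deleting one edge from a spanning tree leaves a forest rooted at the
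ends of that edge. Lemma~\ref{lem:forest} therefore gives
\[
 \sum_{|K|=s+2}q^{-s}\tau(G[K])\le|E(G)|\,\eps^se^{s+2}.
\]
With \eqref{eq:ratio}, the derivative in \eqref{eq:interp} is at least
\[
 \frac{|E(G)|}{q^2}\Bigl(\frac{q\,e^{-1/4}}{q+1}
 -\sum_{s\ge1}(s+3)e^{9(s+2)/8}\eps^s\Bigr)\ge0.\qedhere
\]
\end{proof}

\begin{remark}[A degree restriction is needed for odd \(q\)]
For complete graphs, the exponential formula gives
\[
 \sum_{n\ge0}b_{K_n}(q)\frac{x^n}{n!}=(2e^x-1)^{q/2}.
\]
For odd \(q\) this series has radius of convergence \(\log2\) and no
singularity on the positive axis. By Pringsheim's theorem, infinitely
many of its coefficients are negative. So the bound in
Theorem~\ref{thm:D} fails for some \(K_n\) when \(q\) is a fixed odd
number.
\end{remark}

\section{Questions left by the low-density comparison}\label{sec:questions}

The main question is still \eqref{eq:conj} at arbitrary density. Our
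proof needs convergent polymer gases, and improving its constants would
not reach the profiles at which they diverge. In particular it does not
decide whether \(P^*_{DP}(G,3)=P(G,3)\) for every bipartite graph.

Theorem~\ref{thm:C} suggests a version of the conjecture for all
graphs. For even \(M\), do \(M/2\) copies of \(G\times K_2\) maximize
every coefficient of \(\Pi_{\wG}\)? On bipartite graphs this is
\eqref{eq:conj}, and for \(M=2\) it follows from \cite{Csikvari}.

Finally, suppose that \(G\) contains an odd \(K_4\) or an odd
\(K_3^2\). Theorem~\ref{thm:D} gives only a strict upper bound on
\(P^*_{DP}(G,q)\) at large odd \(q\). For \(K_4\) the exact value is
known \cite{MS}. Is the dual DP color function of every graph
eventually a quasi-polynomial?

\begin{thebibliography}{99}

\bibitem{Theta}
M.~V. Bui, H.~Kaul, M.~Maxfield, J.~A. Mudrock, P.~Shin, and
S.~Thomason, \emph{Non-chromatic-adherence of the DP color function via
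generalized theta graphs}, Graphs Combin. \textbf{39} (2023).

\bibitem{CI}
M.~Campanino and D.~Ioffe, \emph{Ornstein--Zernike theory for the
Bernoulli bond percolation on \(\mathbb Z^d\)}, Ann. Probab.
\textbf{30} (2002).

\bibitem{Csikvari}
P.~Csikv\'ari, \emph{Extremal regular graphs: the case of the infinite
regular tree}, arXiv:1612.01295.

\bibitem{DJP}
E.~Davies, M.~Jenssen, and W.~Perkins, \emph{A proof of the upper
matching conjecture for large graphs}, J. Combin. Theory Ser. B
\textbf{151} (2021).

\bibitem{Dobrushin}
R.~L. Dobrushin, \emph{Estimates of semi-invariants for the Ising model
at low temperatures}, Amer. Math. Soc. Transl. Ser. 2 \textbf{177}
(1996).

\bibitem{DongYang}
F.~Dong and Y.~Yang, \emph{DP color functions versus chromatic
polynomials}, Adv. Appl. Math. \textbf{134} (2022).

\bibitem{DvorakPostle}
Z.~Dvo\v{r}\'ak and L.~Postle, \emph{Correspondence coloring and its
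application to list-coloring planar graphs without cycles of lengths 4
to 8}, J. Combin. Theory Ser. B \textbf{129} (2018).

\bibitem{Gerards}
A.~M.~H. Gerards, \emph{An orientation theorem for graphs}, J. Combin.
Theory Ser. B \textbf{62} (1994).

\bibitem{KMS}
H.~Kaul, J.~A. Mudrock, and G.~Sharma, \emph{Shameful inequalities for
list and DP coloring}, preprint.

\bibitem{KMSU}
H.~Kaul, J.~A. Mudrock, G.~Sharma, and A.~Ullyot, \emph{The DP color
function of bipartite graphs}, arXiv:2608.02335.

\bibitem{KP}
R.~Koteck\'y and D.~Preiss, \emph{Cluster expansion for abstract
polymer models}, Comm. Math. Phys. \textbf{103} (1986).

\bibitem{Mudrock}
J.~A. Mudrock, \emph{A deletion--contraction relation for the DP color
function}, Graphs Combin. \textbf{38} (2022).

\bibitem{MS}
J.~A. Mudrock and G.~Sharbel, \emph{On polynomial representations of
dual DP color functions}, preprint.

\bibitem{Penrose}
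O.~Penrose, \emph{Convergence of fugacity expansions for classical
systems}, in Statistical Mechanics: Foundations and Applications,
Benjamin, 1967.

\bibitem{PT}
E.~Pulvirenti and D.~Tsagkarogiannis, \emph{Cluster expansion in the
canonical ensemble}, Comm. Math. Phys. \textbf{316} (2012).

\bibitem{Ruozzi}
N.~Ruozzi, \emph{The Bethe partition function of log-supermodular
graphical models}, arXiv:1202.6035.

\bibitem{Sokal}
A.~D. Sokal, \emph{Bounds on the complex zeros of (di)chromatic
polynomials and Potts-model partition functions}, Combin. Probab.
Comput. \textbf{10} (2001).

\bibitem{Vontobel}
P.~O. Vontobel, \emph{Counting in graph covers: a combinatorial
characterization of the Bethe entropy function}, IEEE Trans. Inform.
Theory \textbf{59} (2013).

\bibitem{W11}
Y.~Watanabe, \emph{A conjecture on independent sets and graph covers},
preprint, 2011.

\bibitem{W26}
Y.~Watanabe, \emph{Coefficientwise extremality and rigidity for
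independent sets in bipartite graph covers}, arXiv:2610.14892.

\bibitem{Zaslavsky}
T.~Zaslavsky, \emph{Signed graph coloring}, Discrete Math. \textbf{39}
(1982).

\end{thebibliography}
\end{document}
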